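\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ppoly}{\mathsf{P/poly}}

\title{Sparse Signal Detection under General Covariance:\\ Sharp Statistical--Computational Gaps from NP-Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian vector in $\R^d$ has known covariance $\Sigma$, and we test whether its mean is zero or is $s$-sparse with large $L^t$ norm. For diagonal $\Sigma$, Chhor, Mukherjee and Sen determined the minimax separation radius, attained it with fast tests, and asked about general $\Sigma$. We prove that the general problem has no solution of this kind unless $\NP\subseteq\Ppoly$, and we find the exponent of the loss. For every $t\in[1,\infty]$, $\alpha,\delta>0$ and $d^\alpha\le s\le d/2$, every polynomial-time test misses the minimax radius by a factor $(s\wedge\sqrt d)^{1/2-\delta}$ for some $\Sigma$. When $s\ge\sqrt d$, the chi-square test, which ignores sparsity, therefore has the best possible exponent among polynomial-time tests. When $s\le\sqrt d$, the exponent is attained on a class of low-rank perturbations of the diagonal model that contains our hard instances. In Mahalanobis separation the sharp gap on this class is $s^{1/4}$. These results rest on a worst-case complexity assumption, use no average-case conjecture, and place no restriction on the form of the test.
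\end{abstract}

\section{Introduction}

The theory of sparse signal detection has so far delivered two things together: an explicit minimax separation radius, and a simple test that attains it. This is so for white noise \cite{Ing97,Bar02,DJ04,CCT17}, for equicorrelated noise \cite{KG}, and for independent noise with arbitrary variances \cite{LLM12,CMS}. The optimal tests are sums of thresholded or squared coordinates. Unlike sparse principal component detection, the problem has shown no gap between statistical and computational limits.

Chhor, Mukherjee and Sen \cite[Section 6.5]{CMS} single out the case of an arbitrary covariance matrix as the main open problem, because it contains sparse linear regression with a fixed design. We show that in this generality the radius cannot be computed efficiently and efficient tests cannot attain it. We also determine how much such tests must lose.

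\subsection{Model}

Let $A\in\mathbb Q^{n\times d}$ be a known matrix of rank $d$, called the \emph{design}. We observe
\[
Y=A\theta+Z,\qquad Z\sim\mathcal N(0,I_n).
\]
With $\Sigma=(A^\top A)^{-1}$, the statistic $X=\Sigma A^\top Y\sim\mathcal N(\theta,\Sigma)$ is sufficient. This is therefore the Gaussian sequence model with covariance $\Sigma$. The problem is
\begin{equation}\label{eq:pb}
H_0:\theta=0\qquad\text{against}\qquad H_1:\|\theta\|_0\le s,\ \|\theta\|\ge\epsilon .
\end{equation}
The norm is either $\|\theta\|_t$ for some $t\in[1,\infty]$, or the Mahalanobis norm $\|\theta\|_\Sigma=\|A\theta\|_2$. Fix $\eta\in(0,1)$. The \emph{separation radius} of a test $\psi$ and the \emph{minimax separation radius} are
\[
\epsilon(\psi,A)=\inf\Big\{\epsilon:\ \P_0(\psi=1)+\sup_{\theta\in H_1}\P_\theta(\psi=0)\le\eta\Big\},
\qquad \epsilon^*(A)=\inf_\psi\epsilon(\psi,A).
\]
A subscript $t$ or $\Sigma$ indicates the norm. Throughout, $s=s(d)$ is any sequence with $d^\alpha\le s\le d/2$, for a fixed $\alpha\in(0,1)$.

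A \emph{polynomial-time test} is a randomized algorithm whose input is $A$, $s$, and the coordinates of $Y$ clipped to $[-2^p,2^p]$ and rounded to $p$ binary places. Both $p$ and the running time are polynomial in the bit length of $A$. Our lower bounds also cover polynomial-size circuits with the same input. They cover tests that read $\Sigma$ and a rounding of $X$ as well. Indeed, under the hypotheses used in the proofs, that rounding is determined by a finer rounding of $Y$ with probability $1-o(1)$.

We write $\cA_s$ for the class of designs whose first $d$ rows form an invertible diagonal matrix and which have at most $s^2$ further rows. Such a design is the heteroscedastic model of \cite{CMS} together with some additional linear measurements. Its covariance differs from a diagonal matrix by a matrix of rank at most $s^2$.

\subsection{Motivation and background}

\textit{Exploiting correlation.} A known correlation structure can make sparse signals much easier to detect \cite{HJ10,KG}. The most direct form of the question in \cite{CMS} asks for one procedure that reads $\Sigma$ and realizes this gain. We measure a procedure by the ratio $\epsilon(\psi,A)/\epsilon^*(A)$, which is bounded for a rate-optimal test. The chi-square test, based on $X^\top\Sigma^{-1}X$, always has ratio at most $Cd^{1/4}$. We ask whether an efficient test can guarantee more.

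\medskip
\textit{The complexity assumption.} Computational lower bounds for testing usually rest on average-case conjectures such as planted clique \cite{BR13,MW15,BB20}, because a reduction has to produce random data. We assume only $\NP\not\subseteq\Ppoly$, that is, satisfiability has no polynomial-size circuits. If this failed, the polynomial hierarchy would collapse \cite{KL80}.

\subsection{Prior results and contributions}

\textit{Prior results:} Beyond diagonal and equicorrelated noise, detection boundaries are known for decaying correlations \cite{HJ10} and for incoherent or random designs \cite{ACP11,ITV10,Ver12}. Abdalla, Paouris and Vershynin \cite{APV26} study the statistical limits of detection for arbitrary sets of directions. Recent computational barriers for related testing problems appear in \cite{XH26,CPR26}.

Finding a sparse solution of a linear system is NP-hard \cite{Nat95}, and so is deciding whether a matrix has a sparse null vector \cite{TP14}. These facts do not by themselves constrain a test, which need not output a solution or certify its own power. Zhang, Wainwright and Jordan \cite{ZWJ14} derived a gap for sparse regression from $\NP\not\subseteq\Ppoly$, but only for estimators with sparse output. Lower bounds without that restriction use lattice or average-case assumptions \cite{GVV24,KKMR24}.

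The work closest to ours in spirit is that of Blanc, Koch, Strassle and Tan \cite{BKST25}. They obtain gaps in PAC learning by making the unknown concept encode an NP witness, an idea that we also use. Their polynomial gaps assume that $\NP$ requires exponential time. Earlier gaps in learning were based on one-way functions \cite{DGR99,Ser00}.

\medskip
\textit{Contributions:} We determine the optimal polynomial-time ratio up to a factor $d^\delta$, for every $\delta>0$, in the following cases.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|c|}
\hline
Separation & Sparsity & Designs & Optimal ratio\\ \hline
$L^t$, $1\le t\le\infty$ & $\sqrt d\le s\le d/2$ & all & $d^{1/4}$\\
$L^t$, $1\le t\le\infty$ & $d^\alpha\le s\le\sqrt d$ & $\cA_s$ & $s^{1/2}$\\
Mahalanobis & $d^\alpha\le s\le\sqrt d$ & $\cA_s$ & $s^{1/4}$\\ \hline
\end{tabular}
\end{center}
To our knowledge, these are the first polynomial gaps for unrestricted tests in a Gaussian detection problem that follow from a worst-case assumption of this weak form. We also show that $\epsilon^*$ is NP-hard to approximate. If one-way functions exist, the gaps persist for a fixed sequence of covariances, even after unlimited preprocessing.

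The main idea is to let the design encode many small satisfiability problems, whose solutions determine the support of the signal. An unbounded statistician solves them and faces a one-dimensional problem. To an efficient test the support looks uniformly random, so the classical white-noise lower bound applies. Each small problem is responsible for a single bit of the support, and this is why superpolynomial hardness is enough.

Several ingredients are classical: the selection gadgets of \cite{Nat95}, isolation \cite{VV86}, Yao's hybrid argument \cite{Yao82}, and the use of the minimax theorem to obtain hard distributions \cite{Imp95}. Solved instances serve as advice, as in \cite{ABG03}. The check groups of Section~\ref{sec:mah} play the role that codes play in hardness proofs for minimum distance \cite{DMS03}.

\medskip
\textit{Organization:} Section~\ref{sec:lt} treats $L^t$ separation and Section~\ref{sec:mah} treats Mahalanobis separation. Section~\ref{sec:ex} gives two further consequences, and Section~\ref{sec:disc} discusses scope. Proofs are in the appendices.

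\medskip
\textit{Notation:} Constants $c,C>0$ depend only on $\eta$ and may change from line to line. We assume that $d$ is larger than a constant depending on $\eta$, $\alpha$ and $\delta$. We set $k=s\wedge\sqrt d$. A 3-CNF formula is a conjunction of clauses with at most three literals each, and its \emph{size} is the number of variables plus the number of clauses.

\section{Polynomial-time rates in $L^t$ separation}\label{sec:lt}

\begin{theorem}\label{th:lt}
Let $t\in[1,\infty]$ and $d^\alpha\le s\le d/2$.
\begin{enumerate}[label=\textbf{\roman*}.]
\item{} [Lower Bound] Assume $\NP\not\subseteq\Ppoly$. For every $\delta\in(0,1)$ and every polynomial-time test $\psi$, there are infinitely many $d$ for which some $A\in\cA_s$ satisfies
\[
\epsilon_t(\psi,A)\ \ge\ (s\wedge\sqrt d)^{1/2-\delta}\ \epsilon_t^*(A).
\]
This design has at most $d+5s$ rows and a condition number polynomial in $d$.
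\item{} [Upper Bound] There is a polynomial-time test $\psi^*$ such that
\[
\epsilon_t(\psi^*,A)\le
\begin{cases}
C\,d^{1/4}\,\epsilon_t^*(A)&\text{for every }A,\\
C\sqrt{s\log d}\ \epsilon_t^*(A)&\text{for every }A\in\cA_s .
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Assume $\NP\not\subseteq\Ppoly$ and $\sqrt d\le s\le d/2$. The infimum of the exponents $\gamma$ for which some polynomial-time test satisfies $\epsilon_t(\psi,A)=O(d^\gamma)\,\epsilon^*_t(A)$, uniformly over all designs, equals $1/4$.
\end{corollary}

For comparison, the ratio is bounded for diagonal $\Sigma$ \cite{CMS}. For $t=2$ it is also bounded for every $\Sigma$ when $s=d$, as one sees by diagonalizing and applying \cite{LLM12}. The gap comes from the combination of sparsity and correlation, and a perturbation of rank $5s$ of the diagonal model already produces it.

\subsection{Lower bounds in $L^t$ separation}\label{sub:construct}

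Let $K,\ell\ge1$ and $D=2^\ell$. A \emph{pattern} is a list $j=(j_1,\dots,j_K)$ of strings $j_b\in\{0,1\}^\ell$. Let $e_j\in\R^{KD}$ be the vector with ones at the $K$ positions $(b,j_b)$ and zeros elsewhere.

Let $\Phi$ be a 3-CNF formula of size $L$ with $K\ell$ distinguished variables, arranged in $K$ blocks of length $\ell$. Each satisfying assignment defines a pattern, and $\cJ=\cJ(\Phi)$ is the set of these patterns. We always assume
\begin{equation}\label{eq:size}
L\le s/\log^2d,\qquad KD\le d/\log^2d .
\end{equation}
Note that $K\le K\ell\le L$.

We split a vector $z\in\R^d$ into an \emph{anchor} coordinate $a$, exactly $s-1$ \emph{groups}, and idle coordinates that bring the dimension up to $d$. There are four kinds of group.
\begin{itemize}
\item Each block has a \emph{location group}, with one entry for each of the $D$ assignments of the block.
\item Each clause has a group with one entry for each assignment of its variables that satisfies it.
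\item Each variable $v$ has a group with two entries $z_{v,0}$ and $z_{v,1}$.
\item The remaining groups are \emph{fillers}, with one entry each.
\end{itemize}
By \eqref{eq:size} these fit into $d$ coordinates. Let $B$ be the matrix whose rows are the linear forms
\begin{align}
&\sum_\sigma z_{g,\sigma}-a &&\text{for every group } g,\label{eq:sum}\\
&\sum_{\sigma:\,\sigma_v=1}z_{g,\sigma}-z_{v,1}&&\text{for every location or clause group $g$ and each of its variables } v.\label{eq:cons}
\end{align}
It has at most $s+4L\le5s$ rows. Write $z=(x,y)$, where $x\in\R^{KD}$ collects the location groups and $y$ contains everything else, including $a$.

Fix an integer $M\ge d$ and put $H=M^2d$. The parameter $\theta$ is $z$ with its anchor multiplied by $H$. The design is defined by
\begin{equation}\label{eq:design1}
A_\Phi\theta=(x,\ y/M,\ MBz).
\end{equation}

\begin{proposition}\label{prop:lt}
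For the design \eqref{eq:design1} the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $j\in\cJ$ there is an $s$-sparse $\theta_j$ with $\|\theta_j\|_t\ge H$ and
\begin{equation}\label{eq:enc}
\|A_\Phi\theta_j-(e_j,0)\|_2\le d^{-1/2}.
\end{equation}
\item If $\Phi$ is satisfiable, then $\epsilon_t^*(A_\Phi)\le CH\sqrt{\log(2|\cJ|)/K}$. Otherwise $\epsilon^*_t(A_\Phi)\le CH\sqrt{\log d}/M$.
\end{enumerate}
\end{proposition}

Call a map $\Phi\mapsto A_\Phi$ an \emph{encoding} if it is computed by circuits of size polynomial in $d$ and, for each $j\in\cJ(\Phi)$, some $s$-sparse $\theta_j$ satisfies \eqref{eq:enc}. Given $\delta\in(0,1)$, we choose
\begin{equation}\label{eq:KD}
K=\lceil k^{1-\delta}\rceil,\qquad D=\text{the power of two in }[K\log d,\,2K\log d).
\end{equation}
The second condition in \eqref{eq:size} then holds.

\begin{proposition}\label{prop:hard}
Assume $\NP\not\subseteq\Ppoly$ and \eqref{eq:KD}. Fix an encoding and a polynomial-time test $\psi$. For infinitely many $d$, there is a formula $\Phi$ satisfying \eqref{eq:size}, with $\cJ(\Phi)=\{j\}$ a singleton, such that under the design $A_\Phi$
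\[
\P_0(\psi=1)+\P_{\theta_j}(\psi=0)>\eta .
\]
\end{proposition}

Take $M=d$. For the formula of Proposition~\ref{prop:hard} we get $\epsilon_t(\psi,A_\Phi)\ge H$, while Proposition~\ref{prop:lt} gives $\epsilon_t^*(A_\Phi)\le CH/\sqrt K$. The ratio is at least $c\sqrt K\ge k^{1/2-\delta}$. The entries of $A_\Phi$ and the inverses of its first $d$ diagonal entries are polynomially bounded, so its condition number is too. This proves Theorem~\ref{th:lt}.i.

\subsection{Upper bounds in $L^t$ separation}\label{sub:upper}

The test $\psi^*$ applies the chi-square test to the projection of $Y$ on the range of $A$. If $A\in\cA_s$, it also applies the maximum test to the first $d$ coordinates of $Y$ and the chi-square test to the remaining ones. It rejects when any of these tests rejects, or when a coordinate is clipped. The analysis is standard and is given in Appendix~\ref{app:ltup}.

\section{Polynomial-time rates in Mahalanobis separation}\label{sec:mah}

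In the design \eqref{eq:design1} a single coordinate carries almost all of the $L^t$ norm, so one might suspect that the gap is an artifact of scaling. The next theorem rules this out. The Mahalanobis norm is unaffected by rescaling coordinates, and the hard signals below are essentially flat.

\begin{theorem}\label{th:mah}
Let $d^\alpha\le s\le\sqrt d$.
\begin{enumerate}[label=\textbf{\roman*}.]
\item{} [Lower Bound] Assume $\NP\not\subseteq\Ppoly$. For every $\delta\in(0,1)$ and every polynomial-time test $\psi$, there are infinitely many $d$ for which some $A\in\cA_s$, with $\Sigma\preceq I_d$ and polynomial condition number, satisfies
\begin{align*}
\epsilon_\Sigma^*(A)&\le s^{1/4+\delta}, & \epsilon_\Sigma(\psi,A)&\ge s^{1/2-\delta},\\
\epsilon_t^*(A)&\le s^{1/t-1/2+\delta}, & \epsilon_t(\psi,A)&\ge s^{1/t-\delta}\qquad\text{for all }t\in[1,\infty].
\end{align*}
\item{} [Upper Bound] For every $A\in\cA_s$, we have $\epsilon_\Sigma(\psi^*,A)\le C\sqrt{s\log d}$ and $\epsilon_\Sigma^*(A)\ge cs^{1/4}$. Whenever $\Sigma\preceq I_d$, the maximum test on the standardized coordinates of $X$ has $L^t$ radius at most $Cs^{1/t}\sqrt{\log d}$.
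\end{enumerate}
\end{theorem}

Up to logarithms, $s^{1/t}$ is the minimax radius for $\Sigma=I_d$ \cite[Section 5.1]{CMS}. On these instances, correlation lowers the minimax radius by a factor of almost $\sqrt s$, and an efficient test gains essentially nothing from it.

\subsection{Lower bounds in Mahalanobis separation}\label{sub:construct2}

The matrix $B$ has many sparse null vectors with $a=0$. Previously their norm was negligible, but now those with $x\ne0$ must be eliminated. We add groups that cost a genuine solution one nonzero entry each, and that typically cost such a null vector two.

\begin{lemma}\label{lem:small}
There is an absolute constant $C_0\ge6$ with the following property. If $f,N\ge1$ and $r\ge C_0f\log(eN)$, there are $\lambda_1,\dots,\lambda_r\in\{0,1,2,3\}^N$ such that every $f$-sparse $v\in\R^N$ satisfies $|\langle\lambda_i,v\rangle|\ge\|v\|_\infty/2$ for at least $2r/3$ indices $i$. In particular, the matrix $W$ with rows $\lambda_i$ satisfies $\|Wv\|_2\ge\|v\|_2$ for such $v$.
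\end{lemma}

Let $w=\lceil2C_0\log(ed)\rceil$ and $r=\lceil4s/5\rceil$. Take $\lambda_1,\dots,\lambda_r\in\R^{KD}$ from Lemma~\ref{lem:small} with $f=\lfloor s/w\rfloor$. We replace some of the fillers by two new kinds of group, each with its own row \eqref{eq:sum}.
\begin{itemize}
\item Each location group gets $w-1$ \emph{copies}. For each entry of a copy, $B$ gets a row equal to that entry minus the corresponding entry of $x$.
\item There are $r$ \emph{check groups} $(z_{i,u})_{0\le u\le3K}$. For each, $B$ gets the row $\sum_u u\,z_{i,u}-\langle\lambda_i,x\rangle$.
\end{itemize}
By \eqref{eq:size} and $s\le\sqrt d$, we have $wK+L+r\le s-1$, and the groups occupy $o(d)$ coordinates. The new entries belong to $y$.

Set $M=d^4$ and $v=(MBz,\,y/M)$, padded with zeros to length $3d$. Apart from the rows linking copies, $B$ has at most $3s$ rows. Each coordinate of $z$ appears in fewer than $w$ linking rows. Hence $v$ is $(w+4)s$-sparse whenever $z$ is $s$-sparse. Take $W$ from Lemma~\ref{lem:small} for this sparsity, with $n_1=O(s\log^2d)$ rows. Neither $W$ nor the $\lambda_i$ depend on $\Phi$. The parameter and the design are now
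\begin{equation}\label{eq:design2}
\theta=(x,\ y/M^2),\qquad A_\Phi\theta=(x,\ y/M,\ Wv).
\end{equation}
The diagonal block has entries $1$ and $M$. Thus $A_\Phi\in\cA_s$, $\Sigma\preceq I_d$, and the condition number is polynomial.

\begin{proposition}\label{prop:mah}
For the design \eqref{eq:design2} the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $j\in\cJ$ there is an $s$-sparse $\theta_j$ satisfying \eqref{eq:enc}, with $\|\theta_j\|_t\ge K^{1/t}$ and $\|\theta_j\|_\Sigma\ge\sqrt K$.
\item If $\Phi$ is satisfiable, then
\[
\epsilon_t^*(A_\Phi)\le CK^{1/t-1/2}\sqrt{\log(2|\cJ|)},\qquad
\epsilon^*_\Sigma(A_\Phi)\le C\Big(n_1^{1/4}+\sqrt{\log(2|\cJ|)}\Big).
\]
\end{enumerate}
\end{proposition}

So \eqref{eq:design2} is an encoding. Since $s^{1-\delta}\le K\le s$, Propositions~\ref{prop:hard} and~\ref{prop:mah} together prove Theorem~\ref{th:mah}.i.

\section{Further consequences}\label{sec:ex}

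\subsection{Computing the minimax radius}

For diagonal $\Sigma$, the radius is obtained by solving scalar equations \cite{CMS}. No efficiently computable formula can exist in general unless $\mathsf P=\NP$.

\begin{corollary}\label{cor:compute}
Let $t\in[1,\infty]$, and suppose that $s(d)$ is computable in time polynomial in $d$. For every $\gamma>0$, it is NP-hard to approximate $\epsilon_t^*(A)$ within a factor $d^\gamma$, even over designs in $\cA_s$ with polynomial condition number.
\end{corollary}

\subsection{A fixed covariance with unlimited preprocessing}

Since $\Sigma$ is known, a statistician might spend unlimited effort designing a test and require only that it be fast to evaluate. Under a cryptographic assumption, this does not help.

\begin{theorem}\label{th:fixed}
Assume that there are one-way functions secure against polynomial-size circuits, and let $\delta\in(0,1)$. There is a fixed sequence of designs $A_d\in\cA_s$ with the following property. Every sequence of polynomial-size tests $\psi_d$, which may depend arbitrarily on $A_d$, satisfies the inequality of Theorem~\ref{th:lt}.i for all large $d$. If $s\le\sqrt d$, the same holds for the inequalities of Theorem~\ref{th:mah}.i, with another fixed sequence.
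\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Why a worst-case assumption suffices}

The reduction never samples hard formulas together with their solutions. It only needs such formulas to exist, because a test must succeed for every design. All the formulas except one are wired into a circuit along with the relevant bits of their solutions. The test then acts as a weak predictor for the remaining formula. This use of advice is why the assumption concerns $\Ppoly$.

\subsection{Connection with linear regression}

Theorem~\ref{th:mah} concerns the global test in fixed-design sparse regression, with separation in prediction norm. Rescaling the columns by powers of two changes neither the radii nor the running time. The Mahalanobis part of the theorem therefore also holds for designs whose columns all have norm in $[1,2]$.

\subsection{Well-conditioned designs}

Some ill-conditioning is necessary. If $\Sigma$ has condition number $\kappa$, adding noise to make it white loses at most a factor $\sqrt\kappa$. Our hard designs are polynomially ill-conditioned, even on sparse vectors. We do not know whether a gap exists for designs with the restricted isometry property.

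\section{Conclusion and future work}

The sharp theory for diagonal covariance has no efficient extension to general covariance, unless satisfiability has small circuits. For $\sqrt d\le s\le d/2$, the best polynomial-time guarantee is essentially that of the chi-square test. For $s$ well below $\sqrt d$, our lower bounds hold over all designs, but we match them only on $\cA_s$. The gap over all designs may be larger in that range. Deciding this, and treating restricted isometries, remain open.

\appendix

\section{Generalities}

\subsection{Generalities for upper bounds}

We use two standard facts about $V\sim\mathcal N(\mu,I_N)$. In each, both error probabilities are at most $\eta/8$.
\begin{enumerate}[label=(T\arabic*)]
\item The chi-square test, based on $\|V\|_2^2$, distinguishes $\mu=0$ from $\|\mu\|_2^2\ge C\sqrt N$. This follows from Chebyshev's inequality.
\item Given unit vectors $u_1,\dots,u_m$, the maximum test, based on $\max_i|\langle u_i,V\rangle|$, distinguishes $\mu=0$ from $\max_i|\langle u_i,\mu\rangle|\ge C\sqrt{\log(2m)}$. This follows from a union bound.
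\end{enumerate}
Rounding to polynomially many bits affects only the constants. We also use $\operatorname{TV}(\mathcal N(\mu,I),\mathcal N(\mu',I))\le\|\mu-\mu'\|_2/2$. It shows that an $s$-sparse $\theta$ with $\|A\theta\|_2\le1-\eta$ cannot be told from $0$ with total error at most $\eta$. By homogeneity, in either norm,
\begin{equation}\label{eq:two}
(1-\eta)\|\theta\|\le\epsilon^*(A)\,\|A\theta\|_2\qquad\text{for every $s$-sparse }\theta .
\end{equation}

\subsection{Generalities for lower bounds}

\begin{lemma}\label{lem:mix}
Let $j$ be a uniformly random pattern, and let $Z$ be an independent standard Gaussian vector. Under \eqref{eq:KD}, the total variation distance between the laws of $(e_j,0)+Z$ and $Z$ tends to $0$.
\end{lemma}

\begin{proof}
With $j'$ an independent copy of $j$, the $\chi^2$ divergence between the two laws is
\[
\E\exp\langle e_j,e_{j'}\rangle-1=\Big(1+\frac{e-1}D\Big)^K-1\le e^{2/\log d}-1 .\qedhere
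\]
\end{proof}

Let $\cU_m$ be the set of 3-CNF formulas of size at most $m$ with exactly one satisfying assignment. For $\varphi\in\cU_m$, let $h(\varphi)\in\{0,1\}$ be the value of the first variable in that assignment. Note that $\log|\cU_m|=O(m\log m)$.

\begin{lemma}\label{lem:bits}
Assume $\NP\not\subseteq\Ppoly$ and fix $\gamma\ge1$. For infinitely many $m$ there is a distribution $\pi$ on $\cU_m$ with the following property. Let $N\le m^\gamma$, let $\varphi_1,\dots,\varphi_N$ be i.i.d.\ from $\pi$, and let $u_1,\dots,u_N$ be independent fair bits. Then every circuit $\cD$ of size at most $m^\gamma$ satisfies
\[
\Big|\,\E\,\cD\big((\varphi_i,h(\varphi_i))_{i\le N}\big)-\E\,\cD\big((\varphi_i,u_i)_{i\le N}\big)\Big|\le\frac1m .
\]
\end{lemma}

\begin{proof}
Suppose that for all large $m$ and every $\pi$, some $N$ and $\cD$ violate the inequality. Put $\rho=m^{-\gamma-1}$.

\textit{A weak predictor for every distribution.} Fix $\pi$. Replace the bits $u_i$ by $h(\varphi_i)$ one at a time. At some step $i$, the acceptance probability changes by more than $\rho$. By averaging, we can fix all the other formulas and bits so that this remains true. We obtain a circuit $\cD'(\varphi,u)$ with
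\[
\big|\E_{\varphi\sim\pi}\big[\cD'(\varphi,h(\varphi))-\tfrac12\cD'(\varphi,0)-\tfrac12\cD'(\varphi,1)\big]\big|>\rho .
\]
The bracket equals $(2h(\varphi)-1)g(\varphi)/2$, where $g(\varphi)=\cD'(\varphi,1)-\cD'(\varphi,0)$. Let $\mathcal G$ be the finite set of functions $\cU_m\to\{-1,0,1\}$ that are a difference of two circuits of size $O(m^\gamma)$. It is closed under change of sign. We have shown that for every $\pi$, some $g\in\mathcal G$ satisfies $\E_\pi[(2h-1)g]\ge\rho$.

\textit{One predictor for all formulas.} By von Neumann's minimax theorem, there is a random $g\in\mathcal G$ with $\E[(2h(\varphi)-1)g(\varphi)]\ge\rho$ for every $\varphi\in\cU_m$. Take $T=O(\rho^{-2}m\log m)$ independent copies of $g$. By Hoeffding's inequality and a union bound, with positive probability their sum has the sign of $2h(\varphi)-1$ for all $\varphi\in\cU_m$. So $h$ has polynomial-size circuits on $\cU_m$.

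\textit{Satisfiability.} By renaming variables, these circuits compute every bit of the unique solution. Checking the resulting assignment gives polynomial-size circuits that accept all formulas in $\cU_m$ and reject all unsatisfiable ones.

Valiant and Vazirani \cite{VV86} give a randomized polynomial-time map that sends unsatisfiable formulas to unsatisfiable ones, and sends a satisfiable formula with $m$ variables to a uniquely satisfiable one with probability $\Omega(1/m)$. The output can be taken in 3-CNF, since introducing one variable per gate preserves the number of solutions. Repeating the map polynomially often makes the failure probability smaller than the inverse of the number of inputs. Fixing the coins then gives $\NP\subseteq\Ppoly$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Since $k\ge d^{\alpha\wedge1/2}$, we can fix an integer $q$ such that $d=m^q$ implies $m\le k^{\delta/2}$. We consider only these values of $d$. Put $N=K\ell$.

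Given $\varphi_1,\dots,\varphi_N\in\cU_m$, let $\Phi$ be their conjunction on disjoint sets of variables. The distinguished variables are the first variables of the $\varphi_i$. Then $\cJ(\Phi)$ consists of the single pattern $j=(h(\varphi_i))_{i\le N}$. The size of $\Phi$ is at most $mK\ell=O(k^{1-\delta/2}\log d)$, so \eqref{eq:size} holds.

Define a randomized procedure $\cD$. On input $(\varphi_i,u_i)_{i\le N}$, it builds $A_\Phi$, reads the bits $u$ as a pattern, and runs $\psi$ with the design $A_\Phi$ and the data $(e_u,0)+Z$. We draw $Z$ in advance, with enough coordinates for every possible $\Phi$.

Once $Z$ and the coins of $\psi$ are fixed, $\cD$ is a circuit of size polynomial in $d$. Indeed, each data coordinate is either $Z_i$ or $1+Z_i$, and the roundings of both numbers can be wired in. The size is thus at most $m^\gamma$ for a constant $\gamma$ that does not depend on the fixed values. We enlarge $\gamma$ so that $N\le m^\gamma$, and take $m$ and $\pi$ from Lemma~\ref{lem:bits}.

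Suppose that the conclusion fails for this $d$. Let $p_\Phi=\P_0(\psi=1)$ under $A_\Phi$. Then $\P_{\theta_j}(\psi=1)\ge p_\Phi+1-\eta$ for every $\Phi$ as above. By \eqref{eq:enc},
\[
\E\,\cD\big((\varphi_i,h(\varphi_i))_i\big)\ge\E\,p_\Phi+1-\eta-d^{-1/2}.
\]
On the other hand, $u$ is uniform and independent of $\Phi$, so Lemma~\ref{lem:mix} gives
\[
\E\,\cD\big((\varphi_i,u_i)_i\big)\le\E\,p_\Phi+o(1).
\]
For large $m$ the difference exceeds $(1-\eta)/2>1/m$. By averaging, it does so for some fixed value of $Z$ and of the coins. This contradicts Lemma~\ref{lem:bits}.
\end{proof}

\section{Proof of Theorem~\ref{th:lt}}

\subsection{Lower bounds}

The next lemma applies to the matrices $B$ of both Section~\ref{sub:construct} and Section~\ref{sub:construct2}.

\begin{lemma}\label{lem:round}
Suppose that $z$ is $s$-sparse, $\|Bz\|_\infty\le\beta$ and $|a|>2\beta$. Then there is $j\in\cJ$ such that $x$ has the same support as $e_j$, and the nonzero entries of $x$ lie within $|a|/2$ of $a$.
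\end{lemma}

\begin{proof}
By \eqref{eq:sum}, each of the $s-1$ groups has a nonzero entry. The anchor is nonzero too, so each group has exactly one. This entry is within $\beta$ of $a$, and in particular exceeds $\beta$ in absolute value.

The variable groups now define an assignment. Suppose that the entry selected in a location or clause group disagreed with this assignment on a variable $v$. The corresponding row \eqref{eq:cons} would then contain exactly one nonzero term, and would exceed $\beta$ in absolute value. Hence there is no disagreement. The assignment satisfies every clause, and the location groups display its pattern.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lt}]
(a) Take a satisfying assignment with pattern $j$. Set $a=1$, put a one in the corresponding entry of each group, and set all other coordinates to zero. Then $z$ is $s$-sparse, $Bz=0$, $x=e_j$, and $\|y/M\|_2\le\sqrt s/d\le d^{-1/2}$. The anchor of $\theta$ equals $H$.

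(b) Apply (T2) to the at most $4d$ coordinates of $Y$. If $\cJ$ is nonempty, apply it also to the unit vectors $(e_j,0)/\sqrt K$, $j\in\cJ$. Reject if either test rejects.

The first test detects $\theta$ unless $\|A_\Phi\theta\|_\infty\le\tau:=C\sqrt{\log d}$, so assume this bound. Then $\|Bz\|_\infty\le\beta:=\tau/M$ and $\|z\|_\infty\le\tau M$. Hence
\[
\|\theta\|_t\le H|a|+d\tau M=H(|a|+\beta).
\]
If $\|\theta\|_t>3H\beta$, then $|a|>2\beta$, and Lemma~\ref{lem:round} shows that $\Phi$ is satisfiable. This proves the claim for unsatisfiable $\Phi$.

The lemma also provides $j\in\cJ$ with
\[
\frac{|\langle x,e_j\rangle|}{\sqrt K}\ge\frac{\sqrt K\,|a|}2\ge\frac{\sqrt K\,\|\theta\|_t}{3H}.
\]
The second test therefore detects $\theta$ once $\|\theta\|_t\ge CH\sqrt{\log(2|\cJ|)/K}$. Since $K\le d\le M$, this threshold exceeds $3H\beta$ when $C$ is large.
\end{proof}

\subsection{Upper bounds}\label{app:ltup}

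By (T1), $\epsilon_\Sigma(\psi^*,A)\le Cd^{1/4}$ for every $A$. If $A\in\cA_s$ has diagonal block $\Lambda$ and remaining block $A_1$, then for $s$-sparse $\theta$
\[
\|A\theta\|_2^2\le s\|\Lambda\theta\|_\infty^2+\|A_1\theta\|_2^2 .
\]
Since $A_1$ has at most $s^2$ rows, (T1) and (T2) give $\epsilon_\Sigma(\psi^*,A)\le C\sqrt{s\log d}$. Finally, \eqref{eq:two} implies
\[
\epsilon_t(\psi^*,A)\le\epsilon_\Sigma(\psi^*,A)\,\epsilon_t^*(A)/(1-\eta),
\]
which proves Theorem~\ref{th:lt}.ii.

\section{Proof of Theorem~\ref{th:mah}}

\subsection{Lower bounds}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Draw the $\lambda_i$ independently and uniformly. Fix $v\ne0$, and condition on all entries of $\lambda_i$ except one at which $|v|$ is largest. The four possible values of $\langle\lambda_i,v\rangle$ are spaced $\|v\|_\infty$ apart. Thus $|\langle\lambda_i,v\rangle|\ge\|v\|_\infty/2$ with probability at least $3/4$.

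For $v$ with a fixed support of size at most $f$, these events are unions of two half-spaces in at most $f$ dimensions. They form a class of VC dimension at most $f'=O(f)$. By the Vapnik--Chervonenkis inequality \cite{VC71}, their empirical frequencies are all within $1/12$ of their probabilities, except with probability at most $8(er/f')^{f'}e^{-r/4608}$. It suffices to consider $N^f$ supports, and a union bound proves the first claim for large $C_0$. Then
\[
\|Wv\|_2^2\ge r\|v\|_\infty^2/6\ge f\|v\|_\infty^2\ge\|v\|_2^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hom}
Let $B$ be as in Section~\ref{sub:construct2}. If $z$ is $s$-sparse, $\|Bz\|_\infty\le\beta$ and $|a|\le2\beta$, then $\|x\|_\infty\le26s\beta$.
\end{lemma}

\begin{proof}
Write $x=x'+x''$, where $x'$ keeps the nonzero entries of $x$ whose $w-1$ copies are all nonzero. Then $x'$ is $\lfloor s/w\rfloor$-sparse. Each nonzero entry of $x''$ has a vanishing copy, so $\|x''\|_\infty\le\beta$.

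At most $s/2<2r/3$ check groups have two or more nonzero entries. By Lemma~\ref{lem:small}, some check group $i$ therefore has at most one nonzero entry and satisfies $|\langle\lambda_i,x'\rangle|\ge\|x'\|_\infty/2$. By \eqref{eq:sum}, the entries of this group are at most $3\beta$ in absolute value. Its check row then gives $|\langle\lambda_i,x\rangle|\le(9K+1)\beta\le10s\beta$. Also $|\langle\lambda_i,x''\rangle|\le3s\beta$. Hence $\|x'\|_\infty\le26s\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mah}]
(a) Define $z$ as in the proof of Proposition~\ref{prop:lt}. Give the copies the same entries as $x=e_j$. In check group $i$, put a one at $u=\langle\lambda_i,e_j\rangle\in\{0,\dots,3K\}$. Then $z$ is $s$-sparse, $Bz=0$ and $\|y\|_1\le s$. So
\[
\|A_\Phi\theta-(e_j,0)\|_2\le s(1+3\sqrt{n_1})/M\le d^{-1/2}.
\]
The lower bounds on the norms follow from $x=e_j$.

(b) Apply (T1) to the last $n_1$ coordinates of $Y$, and (T2) to the vectors $(e_j,0)/\sqrt K$, $j\in\cJ$. The first test detects $\theta$ unless $\|Wv\|_2^2\le C\sqrt{n_1}$, so assume this bound. By Lemma~\ref{lem:small}, $\|v\|_2\le\|Wv\|_2\le d$. Therefore
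\[
\|Bz\|_\infty\le\beta:=d^{-3},\qquad
\|\theta\|_t\le\|x\|_t+d^{-2},\qquad
\|\theta\|_\Sigma^2\le\|x\|_2^2+2C\sqrt{n_1}.
\]
If $|a|\le2\beta$, Lemma~\ref{lem:hom} gives $\|x\|_1\le26d^{-2}$. Both norms of $\theta$ are then below the claimed radii.

If $|a|>2\beta$, Lemma~\ref{lem:round} gives $j\in\cJ$ such that
\[
\frac{|\langle x,e_j\rangle|}{\sqrt K}\ge\frac{\sqrt K\,|a|}2\ge\frac13K^{1/2-1/t}\|x\|_t\qquad\text{for all }t\in[1,\infty].
\]
The second test detects $\theta$ once the right-hand side exceeds $C\sqrt{\log(2|\cJ|)}$. This gives the $L^t$ bound, and the case $t=2$ gives the Mahalanobis bound.
\end{proof}

\subsection{Upper bounds}

The bound on $\epsilon_\Sigma(\psi^*,A)$ was proved in Appendix~\ref{app:ltup}. The vectors $A\theta$ with $\theta$ supported on the first $s$ coordinates fill a subspace of dimension $s$. The minimax Euclidean radius in such a subspace is at least $cs^{1/4}$ \cite{Bar02}, so $\epsilon^*_\Sigma(A)\ge cs^{1/4}$.

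If $\Sigma\preceq I_d$, then (T2) applied to the variables $X_i/\sqrt{\Sigma_{ii}}$ detects $\|\theta\|_\infty\ge C\sqrt{\log d}$. It remains to note that $\|\theta\|_t\le s^{1/t}\|\theta\|_\infty$.

\section{Proofs for Section~\ref{sec:ex}}

\begin{proof}[Proof of Corollary~\ref{cor:compute}]
Given $\Phi$, take $K=\ell=1$ and choose $d$ polynomial in $L$ so that \eqref{eq:size} holds. Use \eqref{eq:design1} with $M=\lceil d^{2\gamma+1}\rceil$. If $\Phi$ is unsatisfiable, then $\epsilon_t^*\le CH\sqrt{\log d}/M$. If it is satisfiable, then $\|\theta_j\|_t\ge H$ and $\|A_\Phi\theta_j\|_2\le2$, so \eqref{eq:two} gives $\epsilon_t^*\ge cH$. The two bounds differ by a factor larger than $d^{2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
By \cite{HILL99} and the standard stretching construction \cite[Section 3.3.2]{Gol01}, there is a constant $\gamma\ge1$ with the following property. For every polynomially bounded $N$, there is a map $G:\{0,1\}^m\to\{0,1\}^N$, computed by a circuit of size $Nm^\gamma$, whose output on a uniform seed cannot be distinguished from uniform bits by polynomial-size circuits, except with advantage $o(1)$.

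Take $K,D$ as in \eqref{eq:KD}, $N=K\ell$ and $m=\lfloor k^{\delta/(2\gamma)}\rfloor$. Let $\Phi$ express the circuit of $G$, with one variable per input, gate and output. The outputs are the distinguished variables. Then $L=O(k^{1-\delta/2}\log d)$, so \eqref{eq:size} holds. Moreover $\cJ$ is the range of $G$, so $|\cJ|\le2^m$. Let $A_d$ be the design \eqref{eq:design1} with $M=d$, or the design \eqref{eq:design2}.

Suppose that for infinitely many $d$, the test $\psi_d$ has total error at most $\eta$ against every $\theta_j$, $j\in\cJ$. Consider the procedure that, on input $u\in\{0,1\}^N$, runs $\psi_d$ on $(e_u,0)+Z$. By \eqref{eq:enc} and Lemma~\ref{lem:mix}, it distinguishes the output of $G$ from uniform bits with advantage $1-\eta-o(1)$. Fixing the noise and the coins turns it into a polynomial-size circuit, which is a contradiction.

So for all large $d$, the radius of $\psi_d$ is at least $\|\theta_j\|$ for some $j\in\cJ$. Since $\log(2|\cJ|)\le2k^{\delta/2}$, Propositions~\ref{prop:lt} and~\ref{prop:mah} give the stated inequalities.
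\end{proof}

\begin{thebibliography}{99}\small
\bibitem{APV26} P. Abdalla, G. Paouris and R. Vershynin. On the geometry of Gaussian mean shift detection. arXiv:2611.14264, 2026.
\bibitem{ABG03} A. Amir, R. Beigel and W. Gasarch. Some connections between bounded query classes and non-uniform complexity. \emph{Inform. Comput.} 186, 2003.
\bibitem{ACP11} E. Arias-Castro, E. Cand\`es and Y. Plan. Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism. \emph{Ann. Statist.} 39, 2011.
\bibitem{Bar02} Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} 8, 2002.
\bibitem{BR13} Q. Berthet and P. Rigollet. Complexity theoretic lower bounds for sparse principal component detection. \emph{COLT}, 2013.
\bibitem{BKST25} G. Blanc, C. Koch, C. Strassle and L.-Y. Tan. Computational-statistical tradeoffs from NP-hardness. \emph{FOCS}, 2025.
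\bibitem{BB20} M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. \emph{COLT}, 2020.
\bibitem{CMS} J. Chhor, R. Mukherjee and S. Sen. Sparse signal detection in heteroscedastic Gaussian sequence models: sharp minimax rates. arXiv:2211.08580, 2022.
\bibitem{CPR26} I. Choi, P. Patil and A. Rinaldo. On statistical-computational gaps in graph combinatorial testing problems. arXiv:2610.41995, 2026.
\bibitem{CCT17} O. Collier, L. Comminges and A. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45, 2017.
\bibitem{DGR99} S. Decatur, O. Goldreich and D. Ron. Computational sample complexity. \emph{SIAM J. Comput.} 29, 1999.
\bibitem{DJ04} D. Donoho and J. Jin. Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 2004.
\bibitem{DMS03} I. Dumer, D. Micciancio and M. Sudan. Hardness of approximating the minimum distance of a linear code. \emph{IEEE Trans. Inform. Theory} 49, 2003.
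\bibitem{Gol01} O. Goldreich. \emph{Foundations of Cryptography: Basic Tools}. Cambridge University Press, 2001.
\bibitem{GVV24} A. Gupte, N. Vafa and V. Vaikuntanathan. Sparse linear regression and lattice problems. \emph{TCC}, 2024.
\bibitem{HJ10} P. Hall and J. Jin. Innovated higher criticism for detecting sparse signals in correlated noise. \emph{Ann. Statist.} 38, 2010.
\bibitem{HILL99} J. H\aa stad, R. Impagliazzo, L. Levin and M. Luby. A pseudorandom generator from any one-way function. \emph{SIAM J. Comput.} 28, 1999.
\bibitem{Imp95} R. Impagliazzo. Hard-core distributions for somewhat hard problems. \emph{FOCS}, 1995.
\bibitem{Ing97} Yu. Ingster. Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 1997.
\bibitem{ITV10} Yu. Ingster, A. Tsybakov and N. Verzelen. Detection boundary in sparse regression. \emph{Electron. J. Stat.} 4, 2010.
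\bibitem{KL80} R. Karp and R. Lipton. Some connections between nonuniform and uniform complexity classes. \emph{STOC}, 1980.
\bibitem{KKMR24} J. Kelner, F. Koehler, R. Meka and D. Rohatgi. Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. \emph{COLT}, 2024.
\bibitem{KG} S. Kotekal and C. Gao. Minimax rates for sparse signal detection under correlation. arXiv:2110.12966, 2021.
\bibitem{LLM12} B. Laurent, J.-M. Loubes and C. Marteau. Non asymptotic minimax rates of testing in signal detection with heterogeneous variances. \emph{Electron. J. Stat.} 6, 2012.
\bibitem{MW15} Z. Ma and Y. Wu. Computational barriers in minimax submatrix detection. \emph{Ann. Statist.} 43, 2015.
\bibitem{Nat95} B. Natarajan. Sparse approximate solutions to linear systems. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{Ser00} R. Servedio. Computational sample complexity and attribute-efficient learning. \emph{J. Comput. System Sci.} 60, 2000.
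\bibitem{TP14} A. Tillmann and M. Pfetsch. The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing. \emph{IEEE Trans. Inform. Theory} 60, 2014.
\bibitem{VV86} L. Valiant and V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 1986.
\bibitem{VC71} V. Vapnik and A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.
\bibitem{Ver12} N. Verzelen. Minimax risks for sparse regressions: ultra-high dimensional phenomenons. \emph{Electron. J. Stat.} 6, 2012.
\bibitem{XH26} J. Xie and D. Huang. Linear functional testing with general loadings in sparse regression: separation rates and computational barriers. arXiv:2605.21360, 2026.
\bibitem{Yao82} A. Yao. Theory and applications of trapdoor functions. \emph{FOCS}, 1982.
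\bibitem{ZWJ14} Y. Zhang, M. Wainwright and M. Jordan. Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. \emph{COLT}, 2014.
\end{thebibliography}

\end{document}
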